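\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\mathrm{SW}_{\mathrm{opt}}}
\newcommand{\ALG}{\mathrm{SW}_{\mathrm{pp}}}
\newcommand{\EA}{\mathrm{SW}_{\mathrm{ea}}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}

\title{Tight Welfare Guarantees of Posted Pricing for Any Number of Items with MHR and Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study posted prices for $m$ heterogeneous items and $n$ i.i.d.\ unit-demand buyers. For independent item values with monotone hazard rate (MHR), Braun, Buttkus and Kesselheim obtained a $1-O(\frac{1}{\ln n})$ fraction of the optimal welfare with dynamic prices. With static prices they obtained $1-O(\frac{\ln\ln\ln n}{\ln n})$, but only for $m\le n/(\ln\ln n)^2$.

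We remove the restriction on $m$ and determine the leading constant: the best guarantee of static prices is $1-\frac{\ln\ln\ln n+O(1)}{\ln n}$. Dynamic prices obtain a $1-\frac{1+o(1)}{\ln n}$ fraction even of the ex-ante relaxation, which is optimal for this benchmark. Both results also hold for correlated item values with a log-concave joint density. In contrast, if only the marginals are assumed to be MHR, every online algorithm can be forced to lose an $\Omega(\min\{1,\frac{\ln(2m)}{\ln n}\})$ fraction. This matches the known guarantee for subadditive buyers for every $m$.
\end{abstract}

\section{Introduction}

A seller who posts prices leaves all decisions to the buyers. They come one after another, look at what is left, and take what suits them best. Nobody has to bid and nobody gains from acting strategically. The cost of this simplicity is that an item may be gone before the right buyer arrives, and one would like to know how much welfare is lost in this way.

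We consider $m$ heterogeneous items and $n$ unit-demand buyers whose value vectors are independent draws from a known distribution. Prices are \emph{static} if they are fixed in advance, and \emph{dynamic} if they may react to the time and to the remaining supply. The expected welfare $\Ex{\ALG}$ of the mechanism is compared to the expected weight $\Ex{\OPT}$ of the best matching in hindsight.

For one item, this is the i.i.d.\ prophet inequality. The optimal ratios are $1-1/\e$ for a static price and about $0.745$ for dynamic prices \citep{CFHOV17,EHKS18}. Neither tends to $1$ as $n$ grows, so near-optimal welfare requires an assumption on the distribution.

\subsection{Monotone Hazard Rate and Log-Concavity}

A distribution with CDF $F$ has a \emph{monotone hazard rate} (MHR) if $1-F$ is log-concave. \citet{BBK21} showed that this assumption makes posted prices asymptotically optimal for multiple items. For independent MHR item values, their ratio is $1-O(\frac1{\ln n})$ with dynamic prices. With static prices it is $1-O(\frac{\ln\ln\ln n}{\ln n})$, provided that $m\le n/(\ln\ln n)^2$. They obtain both ratios for all $m$ if values are separable, that is, fixed multiples of a single MHR type. For subadditive buyers with arbitrarily correlated MHR marginals, their bounds lose a further $O(\frac{\ln m}{\ln n})$.

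They pose two open problems: to handle larger $m$ with static prices and independent values, and to find tight bounds for subadditive buyers when $m$ is large. We are not aware of later progress on either, and we answer both.

The answer to the second one shows that independence cannot simply be dropped. It can, however, be replaced by \emph{log-concavity of the joint distribution}. Examples are normal distributions with any positive definite covariance matrix, conditioned on being non-negative, and uniform distributions on convex bodies in the non-negative orthant.

\subsection{Our Results and Techniques}

All error terms below are uniform in the number of items and in the distribution. Our guarantees hold against the ex-ante relaxation, which is an upper bound on $\Ex{\OPT}$.

\medskip\noindent\textbf{Independent and Log-Concave Valuations (Section~\ref{sec:main}).}
Our main result is that, for both classes and every $m$, static prices are
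\[
\left(1-\frac{\ln\ln\ln n+6}{\ln n}\right)\text{-competitive}
\]
once $n$ exceeds an absolute constant. When there are many items, revenue alone need not cover the optimum, so we must control the buyers' utilities. We choose prices at which each item stays unsold with probability at least $1/\ln n$. A coupling argument, valid for arbitrary distributions, shows that few buyers then miss an item after it has been sold. The distributional assumption implies that these buyers lose little.

For dynamic prices we obtain $1-\frac{1+o(1)}{\ln n}$ for both classes. The selling probabilities form a martingale, and we bound the effect of one sale on the ex-ante relaxation. For log-concave valuations, this rests on a stability property of market-clearing prices.

\medskip\noindent\textbf{Optimality (Section~\ref{sec:upper}).}
The static bound becomes false if $6$ is replaced by $-2$. The dynamic constant $1$ is optimal against the ex-ante relaxation. Against $\Ex{\OPT}$, the optimal dynamic constant lies between Euler's constant $\gamma\approx0.577$ and $1$. We determine neither this constant nor the best additive constant for static prices.

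\medskip\noindent\textbf{MHR Marginals and Subadditive Valuations (Section~\ref{sec:marginals}).}
For $m\le n$, we construct unit-demand instances with exponential marginals on which every online algorithm loses an $\Omega(\frac{\ln m}{\ln n})$ fraction. Hence the losses in both subadditive bounds of \citet{BBK21} have the optimal order for all $m$. For $m=n$, no algorithm beats $\e/3+o(1)\approx0.906$.

\subsection{Further Related Work}

\citet{GZ18} proved that a static price for one item with MHR values earns asymptotically optimal revenue. Another line of work fixes the distribution, lets $n$ grow and applies extreme value theory \citep{KK91,CLPV25,KM26}. These results concern one item or identical units. Without distributional assumptions, static item prices are $\frac12$-competitive for XOS buyers \citep{FGL15}. For i.i.d.\ XOS buyers, the optimal online ratio is $1-1/\e$ \citep{EHKS18,EH26}.

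Several of our ingredients have precedents. Setting dynamic prices to meet prescribed selling probabilities is the approach of \citet{BBK21}. Related ideas appear in online metric matching \citep{GGPW19} and in martingale analyses of re-solving \citep{JK12}. The log-concavity of demand under log-concave types goes back to \citet{CN91}. \citet{CDL20} calibrate a static price for identical units through the probability of selling out, and \citet{CCFPW22} obtain static item prices from a fixed point. Our coupling is a thinned version of the entropy coupling of \citet{Marton86}.

\section{Preliminaries}

Let $M$ be the set of $m$ items. Buyers $1,\dots,n$ arrive in this order, with value vectors drawn independently from a distribution $\D$ on $\mathbb R_{\ge0}^M$. We write $v=(v_j)_{j\in M}$ for a generic draw and $\bar F_j(y)=\Pr{v_j>y}$. Buyer $i$ sees the set $M^{(i)}$ of unsold items and their prices. She takes the one item maximizing value minus price if this \emph{utility} is positive, and nothing otherwise. An item can be withheld by giving it an infinite price. A mechanism is \emph{$\beta$-competitive} if $\Ex{\ALG}\ge\beta\,\Ex{\OPT}$. We consider two classes of distributions.
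\begin{itemize}
\item \emph{Independent valuations:} the $v_j$ are independent, and each $\bar F_j$ is continuous and log-concave.
\item \emph{Log-concave valuations:} none of the variables $v_j$ and $v_j-v_l$ ($j\ne l$) has an atom, and for all convex sets $C,C'$ and all $\delta\in(0,1)$,
\begin{equation}\label{eq:lc}
\D\big((1-\delta)C+\delta C'\big)\ge\D(C)^{1-\delta}\,\D(C')^{\delta}.
\end{equation}
\end{itemize}
Every distribution with a log-concave density satisfies \eqref{eq:lc} \citep{Prekopa71}, and \eqref{eq:lc} is preserved by linear maps. In both classes the marginals are MHR, the means are finite, and ties have probability zero at all prices.

Throughout, $n$ is larger than a suitable absolute constant. The following observation holds because the chord slopes of $\ln G$ are non-increasing.

\begin{observation}\label{obs:tail}
Let $G\colon\mathbb R\to[0,1]$ be non-increasing and log-concave. Suppose that $y_0<y_1$ and $G(y_0)\ge a>b\ge G(y_1)$. Then $G(y+h)\le G(y)\,(b/a)^{h/(y_1-y_0)}$ for all $y\ge y_1$ and $h>0$.
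\end{observation}

An \emph{allocation rule} is a measurable map $v\mapsto x(v)\in[0,1]^M$ with $\sum_jx_j\le1$. For $c\in\mathbb R^M_{\ge0}$, write $|c|=\sum_jc_j$ and
\[
V(c)=\sup\Big\{\mathbf E\Big[\sum_jx_jv_j\Big] : x\text{ is an allocation rule with }\Ex{x_j}\le c_j\text{ for all }j\Big\}.
\]
The function $V$ is non-decreasing and concave, and $V(0)=0$. The \emph{ex-ante relaxation} is $\EA=n\,V(\frac1n,\dots,\frac1n)$. We have $\Ex{\OPT}\le\EA$: take $x_j(v)$ to be the probability that a uniformly random buyer receives $j$ in the optimum, given that her values are $v$.

Let $U(p)$ be the expected utility of a buyer at prices $p$, and let $d_j(p)$ be the probability that she buys $j$. We call $d(p)$ the \emph{demand}.

\begin{lemma}\label{lem:prices}
For all $c,p\ge0$ we have $V(c)\le U(p)+c\cdot p$. If all $c_j$ are positive, there are \emph{supporting prices} $p\ge0$ at which equality holds and the buyer's choice is an optimal rule for $V(c)$. If moreover $|c|<1$, then all $p_j$ are positive and $d(p)=c$.
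\end{lemma}

\begin{proof}
The inequality follows by writing $v_j=(v_j-p_j)+p_j$. As there are no ties, $U$ is differentiable with gradient $-d(p)$. For positive $c$, the function $U(p)+c\cdot p$ attains its minimum over $p\ge0$. There, $d_j(p)\le c_j$, with equality if $p_j>0$. So the buyer's choice is feasible and has value $U(p)+d(p)\cdot p=U(p)+c\cdot p$. If some price is zero, she buys almost surely, and thus $|c|\ge1$.
\end{proof}

Whenever we use supporting prices, items with $c_j=0$ are withheld and ignored.

\section{Asymptotically Tight Bounds for Independent and Log-Concave Valuations}\label{sec:main}

In this section, $\D$ belongs to one of the two classes, and $x$ is an optimal rule for $V(\frac1n,\dots,\frac1n)$.

\subsection{Dynamic prices}\label{sec:dynamic}

Let $\eta=1/(\ln n)^2$. We define target selling probabilities by $c^{(1)}_j=(1-2\eta)\Ex{x_j}$ and
\[
c_j^{(i)}=\frac{c_j^{(1)}}{1-(i-1)c_j^{(1)}}\quad\text{for }j\in M^{(i)},\qquad c_j^{(i)}=0\quad\text{otherwise}.
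\]
If $i\le(1-\eta)n$ and $|c^{(i)}|\le1-\eta$, buyer $i$ is offered supporting prices for $c^{(i)}$. Otherwise all items are withheld.

\begin{theorem}\label{thm:dynamic}
For independent or log-concave valuations and any number of items, these dynamic prices satisfy
\[
\Ex{\ALG}\ge\left(1-\frac{1+o(1)}{\ln n}\right)\EA.
\]
\end{theorem}

The main step is to bound how much a single sale can reduce $V$.

\begin{lemma}\label{lem:step}
Let $k\ge\eta n$. Let $c$ satisfy $0<c_j\le1/k$ for all $j$ and $|c|\le1-\eta$, and let $p$ be supporting prices for $c$. For $J\in M\cup\{\bot\}$, put $c'_j=c_j/(1-c_j)$ for $j\ne J$ and $c'_J=0$. Then, with the convention $c_\bot p_\bot=0$,
\[
V(c')\ge V(c)+(c'-c)\cdot p-\frac{c_Jp_J}{\ln(\eta k)}-\frac{c\cdot p}{\eta^7k^2}.
\]
\end{lemma}

We prove the log-concave case here. The independent case and the derivation of Theorem~\ref{thm:dynamic} are in Appendix~\ref{app:dynamic}. The key fact is that prices cannot move much unless the demand does.

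\begin{lemma}\label{lem:stable}
Consider log-concave valuations and prices $p,p'$ with positive demands $c,c'$. If $s>1$ and $\sum_jc_j(c'_j/c_j)^s<1$, then $p'\ge(1-1/s)\,p$ in every coordinate.
\end{lemma}

\begin{proof}
Extrapolate to $\tilde p=p+s(p'-p)$, so that $p'=(1-\frac1s)p+\frac1s\tilde p$. The value vectors choosing $j$ are described by inequalities that are jointly linear in values and prices. Hence \eqref{eq:lc} gives $c'_j\ge c_j^{1-1/s}d_j(\tilde p)^{1/s}$, that is, $d_j(\tilde p)\le c_j(c'_j/c_j)^s$. By assumption, the buyer therefore buys nothing at prices $\tilde p$ with positive probability. Since values are non-negative, this forces $\tilde p\ge0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step} for log-concave valuations]
For $t\in[0,1]$, let $c(t)=(1-t)c+tc'$ and $f(t)=V(c(t))$. For $t<1$, we have $0<c_j(t)\le(1+\frac1{k-1})c_j$ and hence $|c(t)|<1$. Let $p(t)$ be supporting prices for $c(t)$. By Lemma~\ref{lem:prices}, $(c'-c)\cdot p(t)$ is a supergradient of the concave function $f$ at $t$.

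The function $f$ is continuous at $0$ because $c$ is positive. It is continuous at $1$ because $c(t)$ exceeds $c'$ only in coordinate $J$, by a vanishing amount, and $v_J$ is integrable. Thus
\begin{equation}\label{eq:integral}
V(c')-V(c)=\int_0^1(c'-c)\cdot p(t)\,dt.
\end{equation}

First apply Lemma~\ref{lem:stable} to the pair $(p,p(t))$ with $s=\eta(k-1)$. The sum in the lemma is at most $(1-\eta)\e^\eta<1$, so $p(t)\ge(1-\frac1{\eta(k-1)})\,p$.

If $J\ne\bot$, also apply it to the pair $(p(t),p)$ with $s=1+\ln(\eta k)/\ln\frac1{1-t}$. This is possible because
\[
\sum_jc_j\Big(\frac{c_j}{c_j(t)}\Big)^{s-1}\le|c|-c_J+c_J(1-t)^{1-s}=|c|-c_J+c_J\,\eta k<1.
\]
We get $p_J(t)\le\frac{s}{s-1}\,p_J=\big(1+\frac{\ln(1/(1-t))}{\ln(\eta k)}\big)p_J$.

In \eqref{eq:integral}, use the first bound for $j\ne J$, where $0\le c'_j-c_j\le c_j/(k-1)$, and the second bound for $J$. Since $\int_0^1\ln\frac1{1-t}\,dt=1$,
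\[
V(c')-V(c)\ge(c'-c)\cdot p-\frac{c_Jp_J}{\ln(\eta k)}-\frac{c\cdot p}{\eta(k-1)^2}.
\]
Finally, $\eta(k-1)^2\ge\eta^7k^2$.
\end{proof}

\subsection{Static prices}\label{sec:static}

Let $\varepsilon=1/\ln n$, and let $\sigma_j(p)$ be the probability that item $j$ is sold to one of the $n$ buyers at static prices $p$. We choose $p\ge0$ such that, for all $j$,
\begin{equation}\label{eq:fix}
\sigma_j(p)\le1-\varepsilon,\qquad\text{with equality if }p_j>0.
\end{equation}
To find such prices, take $B>0$ with $n\bar F_j(B)<1-\varepsilon$ for all $j$. Each $\sigma_j$ is continuous because ties have probability zero. Map $p\in[0,B]^M$ to the vector with entries $p_j+\sigma_j(p)-(1-\varepsilon)$, truncated to $[0,B]$. Brouwer's theorem gives a fixed point. By the choice of $B$, none of its entries equals $B$, so it satisfies \eqref{eq:fix}.

\begin{theorem}\label{thm:static}
For independent or log-concave valuations, any number of items and all $n$ above an absolute constant, static prices with \eqref{eq:fix} satisfy
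\[
\Ex{\ALG}\ge\left(1-\frac{\ln\ln\ln n+6}{\ln n}\right)\EA.
\]
\end{theorem}

For $A\subseteq M$, let $\rho_j(A)$ be the probability that a buyer picks $j$ from $A\cup\{j\}$. If $j$ is already sold, $\rho_j(M^{(i)})$ is the probability that buyer $i$ misses it. The next lemma bounds this quantity. It uses only that buyers choose according to i.i.d.\ strict rankings.

\begin{lemma}\label{lem:coupling}
Fix static prices at which item $j$ stays unsold with probability at least $\e^{-L}$, where $L>0$. Let $I$ be uniform on $\{1,\dots,n\}$ and independent of the buyers. Then, for all $\lambda>0$,
\[
\Pr{\rho_j(M^{(I)})\ge\lambda/n}\le\sqrt{2L/\lambda}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda>2L$. Put $\kappa=\sqrt{L/(2\lambda)}<\frac12$. The \emph{type} of a buyer is her ranking of the items and of the option to buy nothing. Let $\mu$ be the distribution of the type, which has finite support. We compare a market in which $j$ is never sold to a slightly slowed-down copy of the real market.

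\emph{The first market.} Let $\omega_1,\dots,\omega_n$ be i.i.d.\ types conditioned on $j$ staying unsold. Let $\nu_i$ be the conditional law of $\omega_i$ given $\omega_1,\dots,\omega_{i-1}$. The relative entropy of the conditioned sequence with respect to $\mu^n$ is at most $L$. By the chain rule, $\sum_i\Ex{\mathrm{KL}(\nu_i\|\mu)}\le L$. Define
\[
\delta_i=\sum_\theta\big((1-\kappa)\mu(\theta)-\nu_i(\theta)\big)^+.
\]
The function $y\ln y-y+1$ is non-negative, and for $y\in[0,1]$ it is at least $\frac12(1-y)^2\ge2\kappa(1-\kappa-y)$. Taking $y=\nu_i(\theta)/\mu(\theta)$ and averaging over $\theta\sim\mu$ gives $2\kappa\delta_i\le\mathrm{KL}(\nu_i\|\mu)$. Therefore
\begin{equation}\label{eq:entropy}
\sum_{i=1}^n\Ex{\delta_i}\le\frac L{2\kappa}.
\end{equation}

\emph{The second market.} In each step, independently of the past of both markets, nobody arrives with probability $\kappa$. Otherwise a buyer with a type drawn from $\mu$ arrives. Given the past, we couple step $i$ so that both markets see type $\theta$ with probability $\min\{\nu_i(\theta),(1-\kappa)\mu(\theta)\}$. Call step $i$ a \emph{mismatch} if the second market sees a buyer whose type is not $\omega_i$. This has conditional probability $\delta_i$.

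Let $A_i$ and $B_i$ be the sets of unsold items after step $i$ in the first and second market, with $A_0=B_0=M$. A mismatch increases $|A_i\setminus B_i|$ by at most one, and a step without an arrival in the second market does not increase it. Suppose now that both markets see the same type and that an item $b$ enters the difference. Then this type takes $b$ in the second market, but in the first market takes an item $a$ that she prefers to $b$. So $a\in A_{i-1}\setminus B_{i-1}$, and $a$ leaves the difference. Hence $|A_i\setminus B_i|$ is at most the number of mismatches up to step $i$.

\emph{Comparison.} Let $\tau$ be the first $i\in\{0,\dots,n\}$ with $\rho_j(B_i)\ge\lambda/n$, and let $\tau=n$ if there is none. If $\tau<n$, let $C$ be the set of types that pick $j$ from $B_\tau\cup\{j\}$. Then $\nu_i(C)\ge(1-\kappa)\lambda/n-\delta_i$ for all $i>\tau$.

In the first market, $j$ is always available and never taken. So each buyer $i>\tau$ with $\omega_i\in C$ takes an item that she prefers to $j$, and such an item lies in $A_\tau\setminus B_\tau$. There are thus at most $|A_\tau\setminus B_\tau|$ such buyers. The event $\{i>\tau\}$ is determined before step $i$, so taking expectations gives
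\[
\mathbf E\Big[\sum_{i=\tau+1}^n\Big((1-\kappa)\frac\lambda n-\delta_i\Big)\Big]\le\Ex{|A_\tau\setminus B_\tau|}\le\mathbf E\Big[\sum_{i=1}^{\tau}\delta_i\Big].
\]
With \eqref{eq:entropy}, this yields $(1-\kappa)\Ex{n-\tau}\le nL/(2\kappa\lambda)$.

Continue the second market until $n$ buyers have arrived, and delete its empty steps. The result is a copy of the real market. Each buyer who arrived in one of the steps $1,\dots,\tau$ faced a set with $\rho_j<\lambda/n$. The expected number of these buyers is
\[
(1-\kappa)\Ex{\tau}\ge n\Big(1-\kappa-\frac L{2\kappa\lambda}\Big)=n\big(1-\sqrt{2L/\lambda}\big).\qedhere
\]
\end{proof}

The second ingredient says that an item which is rarely missed is rarely missed by much. It is the only part of the static analysis that needs the shape of $\D$. Let $u_A=\max(\{0\}\cup\{v_l-p_l:l\in A\})$ be the utility of a buyer facing $A$.

\begin{lemma}\label{lem:tail}
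Let $A\subseteq M$ and $z>0$ satisfy $\Ex{u_A}\le(1-\varepsilon)z$. Then there is a function $w(v)\ge u_A$ with $\Ex w\le\Ex{u_A}+\varepsilon z$ such that, whenever $j\notin A$ and $\rho_j(A)\le\rho<\varepsilon$,
\[
\Pr{v_j-p_j-w>h}\le\rho\,(\rho/\varepsilon)^{h/(p_j+z)}\qquad\text{for all }h>0.
\]
\end{lemma}

Appendix~\ref{app:static} proves Lemma~\ref{lem:tail} and combines the two lemmas into a lower bound on the total utility, which gives Theorem~\ref{thm:static}.

\section{Upper Bounds on the Competitive Ratios}\label{sec:upper}

We use the instance of \citet{BBK21}, a single item with $\mathrm{Exp}(1)$ values, and keep track of the constants. It belongs to both classes, and it has $\Ex{\OPT}=H_n=\ln n+\gamma+o(1)$ and $\EA=\ln n+1$. The bounds extend to every $m$ by adding independent exponential items of negligible mean.

\subsection{Dynamic prices}

\begin{proposition}\label{prop:dynamic}
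On this instance, every online algorithm has expected welfare at most $\ln n+o(1)$. This is a $1-\frac{1-o(1)}{\ln n}$ fraction of $\EA$ and a $1-\frac{\gamma-o(1)}{\ln n}$ fraction of $\Ex{\OPT}$.
\end{proposition}

\begin{proof}
This is a classical computation. The optimal value $a_k$ with $k$ buyers satisfies $a_0=0$ and $a_{k+1}=\Ex{\max\{v,a_k\}}=a_k+\e^{-a_k}$. For $y_k=\e^{a_k}\ge1$ we get $y_k+1\le y_{k+1}\le y_k+1+1/y_k$. Hence $y_k\ge k+1$ and $y_n\le n+1+H_n$.
\end{proof}

\subsection{Static prices}

\begin{proposition}\label{prop:static}
On this instance, for large $n$, no static price is better than $\big(1-\frac{\ln\ln\ln n-2}{\ln n}\big)$-competitive.
\end{proposition}

\begin{proof}
Write the price as $\ln(n/\lambda)$ with $0<\lambda\le n$. The expected welfare is
\[
(\ln n-\ln\lambda+1)\big(1-(1-\lambda/n)^n\big).
\]
If $\lambda\ge\frac12\ln\ln n$, the first factor is at most $\ln n-\ln\ln\ln n+1+\ln2$. If $1\le\lambda<\frac12\ln\ln n$, then $(1-\lambda/n)^n\ge\frac12\e^{-\lambda}\ge1/(2\sqrt{\ln n})$, and the welfare is at most $\ln n+1-\frac12\sqrt{\ln n}$. If $\lambda<1$, the second factor is at most $\min\{\lambda,\frac34\}$, and the welfare is at most $\frac34(\ln n+1)+1$. The claim follows from $H_n\ge\ln n$.
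\end{proof}

\section{MHR Marginals and Subadditive Buyers}\label{sec:marginals}

We now assume only that each single-item value has an MHR distribution. For subadditive buyers with this property, \citet[Section~6]{BBK21} give dynamic prices that are $1-O(\frac{1+\ln m}{\ln n})$-competitive and static prices that are $1-O(\frac{\ln\ln\ln n+\ln m}{\ln n})$-competitive. We show that the term $\ln m$ is necessary already for unit-demand buyers.

Let $3\le m\le n$ and $b=\ln(n/m)$. Each buyer independently draws four quantities: a uniformly random label $K\in M$, a bit $Z$ with $\Pr{Z=1}=m/n$, a number $\xi$ uniform on $[0,1]$, and a base value $t\ge0$ with density
\[
y\mapsto\frac n{n-1}\Big(\e^{-y}-\frac{\mathbf 1[b\le y\le\ln n]}{n\ln m}\Big).
\]
This is a density because $\ln m\ge1$. Her value for item $j$ is $b+\xi\ln m$ if $Z=1$ and $K=j$, and it is $t$ otherwise. The first case has probability $1/n$, so every marginal is exactly $\mathrm{Exp}(1)$.

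\begin{theorem}\label{thm:marginals}
For $n\ge100$, no online algorithm is better than $\big(1-\frac{\ln m-90}{30H_n}\big)$-competitive on this instance. For $m=n$, none is better than $(\e/3+o(1))$-competitive.
\end{theorem}

The proof is in Appendix~\ref{app:marginals}. The base values fill up the marginals, but a buyer with a high base value can use only one item. So they are worth just $b+O(1)$ per item. Above this level, each item poses its own stopping problem on the scale $\ln m$, with one candidate in expectation.

\begin{corollary}
For unit-demand buyers with MHR marginals, and likewise for subadditive buyers with MHR marginals, the optimal competitive ratios of dynamic and of static prices are, respectively,
\[
1-\Theta\Big(\min\Big\{1,\frac{1+\ln m}{\ln n}\Big\}\Big)\qquad\text{and}\qquad1-\Theta\Big(\min\Big\{1,\frac{\ln\ln\ln n+\ln m}{\ln n}\Big\}\Big).
\]
\end{corollary}

\begin{proof}
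The guarantees are the ones quoted above. Propositions~\ref{prop:dynamic} and~\ref{prop:static} force losses of order $\frac1{\ln n}$ and $\frac{\ln\ln\ln n}{\ln n}$, respectively. Let $m'=\min\{m,n\}$. If $\ln m'\ge180$, apply Theorem~\ref{thm:marginals} with $m'$ items and give the other items negligible exponential values. This forces a loss of order $\frac{\ln m'}{\ln n}$. In each case, the larger of the applicable losses has the claimed order.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:dynamic} on Dynamic Prices}\label{app:dynamic}

\begin{proof}[Proof of Lemma~\ref{lem:step} for independent valuations]
Let $r_j=\bar F_j(p_j)$. The buyer takes nothing with probability $\prod_j(1-r_j)=1-|c|\ge\eta$. She takes $j$ only if its utility is positive, and she does take it if it is the only such item. Hence $\eta r_j\le c_j\le r_j$, and so $0<r_j\le1/(\eta k)\le\e^{-2}$. We build an allocation rule for $c'$ in two steps.

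\emph{Removing $J$.} Withhold $J$ and keep the other prices. Let $\hat c$ be the new demand and $\hat u$ the new utility. If $J=\bot$, nothing changes. Otherwise $\hat u$ is independent of $v_J$, and $c_J=\Ex{\bar F_J(p_J+\hat u)}$. By Observation~\ref{obs:tail} with $y_0=0$ and $y_1=p_J$, the expected utility drops by
\[
\mathbf E\Big[\int_0^\infty\bar F_J(p_J+\hat u+h)\,dh\Big]\le c_J\int_0^\infty(\eta k)^{-h/p_J}\,dh=\frac{c_Jp_J}{\ln(\eta k)}.
\]
So the buyer's choice now has value at least $V(c)+(\hat c-c)\cdot p-c_Jp_J/\ln(\eta k)$.

A buyer switches from $J$ to $j$ only if both have positive utility. Thus $0\le\hat c_j-c_j\le r_Jr_j\le c_j/(\eta^2k)$ for $j\ne J$. Also $0\le c'_j-c_j\le c_j/(k-1)\le c_j/(\eta^2k)$. Therefore
\begin{equation}\label{eq:gap}
|c'_j-\hat c_j|\le\frac{c_j}{\eta^2k}.
\end{equation}

\emph{Correcting the demand.} The variables $Q_j=\bar F_j(v_j)$ are independent and uniform on $[0,1]$. For $j\ne J$, let $E_j$ be the event that $Q_l>2r_l$ for all $l\notin\{j,J\}$. As $1-2r\ge(1-r)^3$ for $0\le r\le\frac13$, we have $\Pr{E_j}\ge\eta^3$. On $E_j$, the current rule allocates $j$ if $Q_j<r_j$, and nothing otherwise. On this event, move the cutoff to $(1+\zeta_j)r_j$, where
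\[
\zeta_jr_j\Pr{E_j}=c'_j-\hat c_j.
\]
By \eqref{eq:gap}, $|\zeta_j|\le\zeta:=1/(\eta^5k)\le\frac12$. The events $E_j\cap\{Q_j\le2r_j\}$ are disjoint, so the changes do not interfere. The new rule allocates each item $j$ with probability exactly $c'_j$.

It remains to bound the values involved. The function $\Lambda=-\ln\bar F_j$ is convex, with $\Lambda(0)=0$ and $\Lambda(p_j)\ge2$. Hence $\Lambda(y)/y$ is non-decreasing, and $v_j/p_j$ lies between $1$ and $\Lambda(v_j)/\Lambda(p_j)$. Wherever the allocation of $j$ was changed, $|\Lambda(v_j)-\Lambda(p_j)|\le2\zeta$, and so $|v_j-p_j|\le\zeta p_j$. The correction therefore changes the value by at least
\[
(c'-\hat c)\cdot p-\zeta\sum_j|c'_j-\hat c_j|\,p_j\ge(c'-\hat c)\cdot p-\frac{c\cdot p}{\eta^7k^2}.
\]
Adding the two steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Consider the steps $i\le N:=\lfloor(1-\eta)n\rfloor$ and write $k=n-i+1\ge\eta n+1$. Since $c_j^{(1)}\le1/n$, we have $c^{(i)}\le\frac nk\,c^{(1)}$. In particular, $c_j^{(i)}\le1/k$, and $V(c^{(i)})\le V(c^{(1)})/\eta$ by monotonicity and concavity.

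Once $|c^{(i)}|>1-\eta$, nothing is sold and the targets can only grow, so the mechanism has stopped for good. For the analysis, we freeze the vector $c^{(i)}$ from that step on.

In a step before stopping, write $c=c^{(i)}$. The item $J$ that is sold equals $j$ with probability $c_j$, and $c^{(i+1)}$ is the vector $c'$ of Lemma~\ref{lem:step}. Conditionally on the past, $\Ex{c'}=c$ and $\Ex{c_Jp_J}\le c\cdot p/k$. Moreover, $c\cdot p\le V(c)$. Thus the frozen process is a martingale, and Lemma~\ref{lem:step} gives
\[
\Ex{V(c^{(i+1)})}\ge\Big(1-\frac\alpha k\Big)\Ex{V(c^{(i)})},\qquad\text{where }\alpha=\frac1{\ln(\eta^2n)}+\frac1{\eta^8n}=\frac{1+o(1)}{\ln n}.
\]
It follows that $\Ex{V(c^{(i)})}\ge\big(1-\alpha(H_n-H_{n-i+1})\big)V(c^{(1)})$.

Next we bound the probability of stopping. Given the past, $|c^{(i+1)}|$ ranges over an interval of length at most $1/(k-1)\le1/(\eta n)$. So $|c^{(i)}|$ has variance at most $1/(\eta^2n)$, and its mean is at most $1-2\eta$. By Chebyshev's inequality, the mechanism has stopped by step $i$ with probability at most $1/(\eta^4n)$.

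If it has not stopped, buyer $i$ obtains conditional expected value $V(c^{(i)})$. Her expected value is therefore at least $\Ex{V(c^{(i)})}-V(c^{(1)})/(\eta^5n)$. We sum over $i\le N$, using $\sum_{i=1}^n(H_n-H_{n-i+1})\le n$ and $nV(c^{(1)})\ge(1-2\eta)\EA$:
\[
\Ex{\ALG}\ge\big(N-\alpha n-\eta^{-5}\big)V(c^{(1)})\ge\Big(1-\frac{1+o(1)}{\ln n}\Big)\EA.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:static} on Static Prices}\label{app:static}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Markov's inequality gives $\Pr{u_A\le z}\ge\varepsilon$.

\emph{Log-concave valuations.} Take $w=u_A$. The function $v\mapsto v_j-p_j-u_A$ is concave. By \eqref{eq:lc}, applied to its superlevel sets, $G(y)=\Pr{v_j-p_j-u_A\ge y}$ is log-concave. We have $G(0)=\rho_j(A)\le\rho$. Since $v_j\ge0$, we also have $G(-p_j-z)\ge\varepsilon$. Observation~\ref{obs:tail} gives the claim.

\emph{Independent valuations.} Let $s\in[0,z]$ be the least number with $\Pr{u_A\le s}\ge\varepsilon$, and take $w=\max\{u_A,s\}$. As $\Pr{u_A<s}\le\varepsilon$, we have $\Ex w\le\Ex{u_A}+\varepsilon z$. For $j\notin A$, independence gives
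\[
\rho\ge\rho_j(A)=\Ex{\bar F_j(p_j+u_A)}\ge\varepsilon\,\bar F_j(p_j+s).
\]
So $\bar F_j(p_j+s)\le\rho/\varepsilon<1=\bar F_j(0)$, and in particular $p_j+s>0$. Observation~\ref{obs:tail} with $y_0=0$ and $y_1=p_j+s\le p_j+z$ yields
\[
\bar F_j(p_j+w+h)\le\bar F_j(p_j+w)\,(\rho/\varepsilon)^{h/(p_j+z)}.
\]
Now take expectations and use $\Ex{\bar F_j(p_j+w)}\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Let $P=\sum_jp_j$. By \eqref{eq:fix}, the expected revenue is $(1-\varepsilon)P$. If $P\ge\EA$, we are done. Otherwise define $z>0$ by
\[
P+nz=\EA.
\]
Let $q_j=n\Ex{x_j}$ and $S_j=n\Ex{x_jv_j}$. Then $q_j\le1$, $\sum_jq_j\le n$ and $\sum_jS_j=\EA$. Put $L=\ln(1/\varepsilon)=\ln\ln n$ and $\ell=\ln(\varepsilon n)$.

\emph{Utility from a fixed set.} Fix $A\subseteq M$ with $|M\setminus A|\le n$, and let $X_j=\ln\max\{1,n\rho_j(A)\}$. Call $j$ \emph{good} if $X_j\le\ell/2$, and \emph{bad} otherwise. We claim that
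\begin{equation}\label{eq:utility}
n\Ex{u_A}\ge(1-\varepsilon)nz-\sum_{j\text{ bad}}S_j-\sum_{j\text{ good}}q_j(p_j+z)\frac{X_j}{\ell-X_j}-\frac2\ell\,\EA.
\end{equation}
This is clear if $\Ex{u_A}>(1-\varepsilon)z$. Otherwise take $w$ from Lemma~\ref{lem:tail}. For good $j$, set
\[
W_j=v_j-p_j-w\qquad\text{and}\qquad b_j=\frac{p_j+z}{\ell-X_j}.
\]
If $j\in A$, then $W_j\le0$. If $j\notin A$, the lemma with $\rho=\e^{X_j}/n$ gives $\Pr{W_j>h}\le\frac1n\e^{X_j-h/b_j}$ for all $h>0$. Hence
\[
n\Ex{x_jW_j}\le q_jb_jX_j+n\Ex{(W_j-b_jX_j)^+}\le q_jb_jX_j+b_j.
\]
Write $v_j=p_j+w+W_j$ and sum over the good items. Since $q_j\le1$, $\sum_jx_j\le1$ and $w\ge0$,
\[
\sum_{j\text{ good}}S_j\le P+n\Ex{u_A}+\varepsilon nz+\sum_{j\text{ good}}q_jb_jX_j+\sum_{j\text{ good},\,j\notin A}b_j.
\]
The last sum has at most $n$ terms, so it is at most $\frac2\ell(P+nz)=\frac2\ell\EA$. The left-hand side equals $P+nz-\sum_{j\text{ bad}}S_j$. This proves \eqref{eq:utility}.

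\emph{Averaging over time.} Now let $A=M^{(I)}$ with $I$ uniform on $\{1,\dots,n\}$. A buyer's values are independent of the set she faces. So the left-hand side of \eqref{eq:utility}, averaged over $A$, is the total expected utility.

By \eqref{eq:fix}, Lemma~\ref{lem:coupling} applies to every item. It gives $\Pr{X_j\ge\ln(2L)+y}\le\e^{-y/2}$ for all $y\ge0$. Consequently,
\[
\Ex{X_j}\le\ln(2L)+2,\qquad\Ex{X_j^2}=O\big((\ln L)^2\big),\qquad\Pr{j\text{ bad}}\le\sqrt{2L}\,\e^{-\ell/4}=o\Big(\frac1{\ln n}\Big).
\]
For good $j$, we have $\frac{X_j}{\ell-X_j}\le\frac{X_j}\ell+\frac{2X_j^2}{\ell^2}$. The weights $q_j(p_j+z)$ are deterministic and sum to at most $\EA$. As $\ell=\ln n-\ln\ln n$, the total expected utility is at least
\[
(1-\varepsilon)nz-\frac{\ln(2L)+4+o(1)}{\ln n}\,\EA.
\]
Adding the revenue $(1-\varepsilon)P$ gives
\[
\Ex{\ALG}\ge\Big(1-\frac{\ln\ln\ln n+5+\ln2+o(1)}{\ln n}\Big)\EA.
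\]
The $o(1)$ term depends only on $n$, and $5+\ln2<6$.
\end{proof}

\section{Proofs for Section~\ref{sec:marginals} on MHR Marginals}\label{app:marginals}

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
\emph{Online algorithms.} For buyer $i$, let $Y_{i,j}=\xi_i\,\mathbf 1[Z_i=1,K_i=j]$. Her value for item $j$ is at most $b+(t_i-b)^++Y_{i,j}\ln m$. The terms $b$ contribute at most $mb$ to the welfare. Buyers are unit-demand, so each term $(t_i-b)^+$ is counted at most once. In expectation these terms contribute at most $n\cdot\frac n{n-1}\e^{-b}\le2m$.

For fixed $j$, each $Y_{i,j}$ is independent of the past and has $\Pr{Y_{i,j}>y}=(1-y)/n$ for $y\in[0,1]$. The algorithm collects at most one of these variables. Its expectation is at most the optimal stopping value $a_n$, where $a_0=0$ and $a_{k+1}=a_k+(1-a_k)^2/(2n)$. With $y_k=1-a_k$,
\[
\frac1{y_{k+1}}=\frac1{y_k}+\frac1{2n-y_k}\le\frac1{y_k}+\frac1{2n-1}.
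\]
Thus $a_n\le n/(3n-1)$, and the expected welfare of any online algorithm is at most
\begin{equation}\label{eq:online}
m\Big(b+2+\frac n{3n-1}\ln m\Big).
\end{equation}

\emph{The offline optimum.} Give each item $j$ to the buyer who values it most among those with label $j$, if there is one. This is a matching. For $0\le y<b$,
\[
\Pr{v_j>y\mid K=j}=\frac mn+\Big(1-\frac mn\Big)\Pr{t>y}\ge\frac1n+\Big(1-\frac1n\Big)\Pr{t>y}=\e^{-y},
\]
so $n\Pr{K=j,\,v_j>y}\ge\e^{b-y}$. For $y=b+s\ln m$ with $s\in[0,1]$, we have $n\Pr{K=j,\,v_j>y}\ge1-s$. Integrating the tail of the maximum gives
\begin{equation}\label{eq:offline}
\frac{\Ex{\OPT}}m\ge\int_0^b\big(1-\exp(-\e^{b-y})\big)\,dy+\ln m\int_0^1\big(1-\e^{s-1}\big)\,ds\ge b-1+\frac{\ln m}\e.
\end{equation}

For $n\ge100$, we have $\frac1\e-\frac n{3n-1}\ge\frac1{30}$. By \eqref{eq:online} and \eqref{eq:offline}, every online algorithm thus loses at least $m(\frac{\ln m}{30}-3)$ in expectation. The exponential marginals give $\Ex{\OPT}\le mH_n$, which proves the first claim. For $m=n$ we have $b=0$, and the same two bounds give a ratio of at most $\e/3+o(1)$.
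\end{proof}

\end{document}
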